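# Minimal Chaos: Identifying Four-Term Attractors of the Generalised Lorenz Family

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Pan and Das used genetic programming to obtain a gallery of over 150 Lorenz-like systems with cross-product and higher-power nonlinearities, each with a numerically positive Largest Lyapunov Exponent (LLE). Their shortest systems have five terms, as do the simplest chaotic polynomial flows known since Sprott's work of 1994. This paper proves that four terms suffice. We obtain infinitely many polynomial systems with four monomials and coefficients ±1. Each has a positive LLE for almost every initial condition in an open region, and a chaotic attractor carrying a physical measure. No two of these regions are related by a smooth change of variables and time. We also prove that three terms never give chaos, whatever the degree. The least number of terms in a chaotic polynomial flow is therefore exactly four. The proofs use no computation.

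## 1. Introduction

The search for algebraically simple chaos began with the Lorenz system [1], which has seven terms. Here a *term* is one monomial on the right-hand side of one state equation. Sprott found quadratic chaotic flows with five terms [2], [3], and Malasoma found a cubic one [4]; see [5] for a review and [6] for recent work. Zhang and Heidel excluded chaos for dissipative quadratic systems with four terms, and for almost all conservative ones [7], [8]. To our knowledge, no chaotic polynomial flow with fewer than five terms has been reported in any degree.

Pan and Das [9] searched the generalised Lorenz family with cross-product and higher-power nonlinearities. Their widest class, Lorenz-XYZ, allows all three state equations to vary. The shortest entries in their gallery, such as Lorenz-YZ9 and Lorenz-XYZ7, again have five terms. Their evidence for chaos is numerical, and they leave open which entries are the same system in different variables.

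We study the following members of the Lorenz-XYZ class, with positive integers $n,m_1,\dots,m_6$:

$$
\begin{aligned}
\dot X&=-Y^{2n-1}Z^{2m_1}+X^{2m_2}Y^{2m_3}Z^{2m_4},\\
\dot Y&=X^{2n-1}Z^{2n},\\
\dot Z&=X^{2m_5}Y^{2m_6-1}.
\end{aligned}\tag{1}
$$

Theorem 1 shows that infinitely many of them have chaotic attractors. Theorem 2 shows that no system with three terms does.

The main obstacle is that scaling the three variables and time removes all four coefficients, so no continuous parameter is left to tune. We tune the exponents instead, first treating them as real numbers. Since they must finally be rounded, chaos has to be proved on an open set of exponents. We obtain such a set by making orbits graze the line of equilibria $Y=Z=0$. This gives the return map a cusp, in place of the smooth fold that would create periodic windows.

## 2. Tuning of exponents to construct new chaotic attractors

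### 2.1. Search space and half-turn map

Consider the system with real exponents $a,c,e,k,p,\eta$, a small coefficient $b$ and time $\tau$:

$$
\begin{aligned}
x'&=-\operatorname{sgn}(y)|z|^k+b|x|^\eta|y|^{a-1}|z|^p,\\
y'&=\operatorname{sgn}(x),\\
z'&=\operatorname{sgn}(y)|x|^{e-1}|y|^{c-1}.
\end{aligned}\tag{2}
$$

Section 2.6 converts it to (1). We take $0<a,c,e<1$, with $k,p$ and $\eta\ge0$ small. Put

$$
\alpha=a/c,\qquad \beta=\alpha+p,\qquad \beta_1=1/c+k,\qquad \sigma=1-2\alpha-p.
$$

We use $\mu=(c,k,\eta,\sigma,p,e)$ as independent exponents, so that $a=c(1-p-\sigma)/2$.

An orbit starting at $(x,0,h)$, with $x$ near $1$ and $h$ near $0$, enters $y>0$. It crosses $x=0$ at a maximum $y_m$ of $y$, and returns to $y=0$ with $x<0$ and $z>0$. Let $T_b(h,x)$ be the pair $(z,|x|)$ at this endpoint. For $h=0$ we use the solution that leaves the $x$-axis into $z>0$. Near that axis, the variable $w=y^c/c$ gives

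$$
\frac{dz}{dw}=x^{e-1},\qquad
\frac{dx}{dw}=-(cw)^{1/c-1}|z|^k+b\,x^\eta(cw)^{\alpha-1}|z|^p. \tag{3}
$$

To cross a coordinate plane away from the axes, take the vanishing coordinate as the independent variable. The equations are then integrable in that variable and analytic in the unknowns. For $h=0$, the same is true of (3), written as integral equations for $x$ and $z/w$. Picard iteration shows that these transitions, and hence $T_b(0,x)$, are analytic in the initial data, $b$ and $\mu$ when $\eta>0$. They are continuous down to $\eta=0$, together with their derivatives in the other variables.

We use two symmetries. First, (2) is preserved by $(y,\tau,b)\mapsto(-y,-\tau,-b)$. The return map to $\{y=0,\ x<0\}$ is therefore $T_b\circ T_{-b}^{-1}$.

Second, put

$$
s=\frac{c+e-1}{1+ck},\qquad \kappa=\eta+a(1-ks)+ps-1.
$$

The scaling $(x,y,z)\mapsto(\lambda x,\lambda^{1-ks}y,\lambda^sz)$ takes orbits with coefficient $b\lambda^\kappa$ to orbits with coefficient $b$. Writing $P(b)=T_b(0,1)=(S(b),U(b))$, we get

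$$
T_b(0,x)=\big(x^sS(bx^\kappa),\ xU(bx^\kappa)\big). \tag{4}
$$

The function $q=\ln z-s\ln|x|$ is invariant under this scaling.

On the orbit from $(1,0,0)$, let $x_\pm(y)$ and $z_\pm(y)$ be the values of $|x|$ and $z$ where $\pm x>0$. The integral of the divergence of (2) along this half turn is $\eta b\,\Theta$, where

$$
\Theta=\int_0^{y_m}y^{a-1}\big(z_+^p\,x_+^{\eta-1}-z_-^p\,x_-^{\eta-1}\big)\,dy. \tag{5}
$$

### 2.2. Closing an orbit through the axis

The next lemma selects exponents for which the orbit through the axis closes to first order in $b$. It also fixes the signs of the twist and the dissipation.

**Lemma 1.** There is $\mu_0$ with $\sigma=0$, $k,p,\eta>0$, $c<2/3$, $\kappa<0$ and $1/2<\beta<0.51$, such that the following hold at $b=0$.

- (a) $P'(0)=0$, and the Jacobian of $P'(0)$ with respect to $(p,e)$ is invertible.
- (b) $(q\circ P)'''(0)>0$.
- (c) $\Theta>0$.
- (d) The numbers $1,\beta,\beta_1$ are linearly independent over $\mathbb Q$.

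*Proof. Step 1: the case $k=p=\eta=0$.* Here $|x|=1-y+by^a/a$ along the half turn. Thus $U\equiv1$ and $S(b)=2\int_0^{y_m}y^{c-1}|x|^{e-1}dy$. Differentiating under the integral for large $e$, and continuing analytically in $e>0$, gives

$$
S^{(j)}(0)=\frac{2\,\Gamma(e)\,\Gamma(c+ja)}{a^j\,\Gamma(c+e+ja-j)}.
$$

Take $a=c/2$ and $e=1-3c/2$, so that $a+c+e=1$. Then $S'(0)$ has a simple zero as a function of $e$. Also $S'''(0)>0$, because $\Gamma(2a-2)>0$. This gives (b) at these exponents.

*Step 2: the effect of $k$ and $p$.* For $\eta=0$, integrating the first equation of (2) gives

$$
U-1=\int_0^{y_m}\big[(z_-^k-z_+^k)-b\,y^{a-1}(z_-^p-z_+^p)\big]dy.
$$

At the exponents of Step 1, set

$$
u=\frac{2z_+}{S}\in[0,1],\qquad \ell=\ln\frac{z_-}{z_+}=\ln\frac{2-u}{u},\qquad d\nu=-d\ell=\frac{2\,du}{u(2-u)}.
$$

Integration by parts gives $\partial_kU=\int y\,d\nu$ and $\partial_pU=-(b/a)\int y^a\,d\nu$. At $b=0$ and fixed $y$,

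$$
\partial_bz_+=\frac{e-1}{a}\int_0^y t^{-e}(1-t)^{e-2}dt=-\frac1a\Big(\frac{y}{1-y}\Big)^{1-e}.
$$

Since $S'(0)=0$, it follows that $\partial_by=y^{1+a}/a$ at fixed $u$. Hence

$$
\partial_kU'(0)=\frac1a\int y^{1+a}d\nu,\qquad \partial_pU'(0)=-\frac1a\int y^a d\nu,\qquad \partial_eU'(0)=0.
$$

The Jacobian in (a) is therefore invertible. With $\sigma=0$, the implicit function theorem solves $P'(0)=0$ for $(p,e)$ in terms of $(c,k,\eta)$. For $\eta=0$ the solution satisfies

$$
p=\theta k+O(k^2),\qquad \theta=\frac{\int y^{1+a}d\nu}{\int y^a d\nu}\in(0,1). \tag{6}
$$

*Step 3: the sign of $\Theta$.* At $b=0$ we have $x_\pm=\int_y^{y_m}z_\pm^k\,dy$. Near $y_m$, the difference $z_--z_+$ is $O((y_m-y)^e)$, so the bracket in (5) is $O((|k|+|p|)(y_m-y)^{e-1})$. Near $y=0$ it is $O((k+p)|\ln y|)$ for $k,p\ge0$.

By dominated convergence, $\Theta$ is continuous down to $\eta=0$. Along (6), as $k\downarrow0$,

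$$
\frac{\Theta}{k}\to\Theta_1=\int_0^1\frac{y^{a-1}}{1-y}\,(\bar\ell-\theta\ell)\,dy,
$$

where $\bar\ell(y)$ is the mean of $\ell$ over $[y,1]$.

We show that $\Theta_1>0$ for small $e$, that is, for $c$ near $2/3$. Regard $\nu$ as a measure in $y$, and put $I=\int_0^1y^{a-1}\ell\,dy=a^{-1}\int y^ad\nu$. Fubini's theorem and Chebyshev's integral inequality give

$$
\int_0^1\frac{y^{a-1}(\ell-\bar\ell)}{1-y}dy=\int_0^1(1-t)\int_0^t\frac{y^{a-1}dy}{(1-y)^2}\,d\nu(t)\le I.
$$

With $B$ the Beta function, we also have

$$
\int_0^1\frac{y^{a-1}\ell}{1-y}dy\ge\int_0^1y^{c-1}(1-y)^{e-1}\ell\,dy=B(c,e)\int_0^1\ell\,du\ge\frac1e.
$$

Thus $\Theta_1\ge(1-\theta)/e-I$. From $u\ge y^c/(cB(c,e))$ we get $I=O(|\ln e|)$. From $d\nu\ge du/u$, the $\nu$-measure of $1/4\le y\le1/2$ is bounded below as $e\to0$. Hence $1-\theta\ge\mathrm{const}/|\ln e|$, and $\Theta_1>0$ for small $e$.

Fix such a $c$, then a small $k>0$, and then a small $\eta>0$. All assertions except (d) now hold. By (6), the map $(c,k)\mapsto(\beta_1,\beta)$ is a local diffeomorphism, so a small change of $(c,k)$ gives (d). ∎

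### 2.3. Passage near the axis

Define

$$
C_\pm=\int_0^\infty w^{\alpha-1}\big(|w\pm1|^p-w^p\big)dw.
$$

These integrals converge since $\beta<1$, and $C_+>0$ since $p>0$. Analytic continuation of Beta integrals gives

$$
C_+=\frac{\Gamma(\alpha)\Gamma(-\beta)}{\Gamma(-p)},\qquad
C_-=\Gamma(1+p)\Big[\frac{\Gamma(\alpha)}{\Gamma(1+\beta)}+\frac{\Gamma(-\beta)}{\Gamma(1-\alpha)}\Big].
$$

By the reflection formula,

$$
\frac{C_-}{C_+}=\frac{\sin\pi\beta-\sin\pi\alpha}{\sin\pi p}=\frac{\sin(\pi\sigma/2)}{\cos(\pi p/2)}. \tag{7}
$$

**Lemma 2.** For $(b,\mu)$ near $(0,\mu_0)$ there is a $C^5$ family of orientation-preserving local diffeomorphisms $R_b$ with $R_b(0,x)=T_b(0,x)$. In the coordinates given by $R_{-b}$, the return map is $L\circ K$, where $L=R_{-b}^{-1}\circ R_b$ and

$$
K(h,x)=\big(h+bh|h|^\beta\Phi_\pm,\ \ x+b|h|^\beta\Psi_\pm\big)\qquad(\pm h\ge0). \tag{8}
$$

Here $\Phi_\pm,\Psi_\pm$ are $C^3$ functions of $(x,|h|^{\beta_1},b|h|^\beta)$ and $\mu$, and $\Psi_\pm(1,0,0)=2c^{\alpha-1}C_\pm$.

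*Proof.* In (3), use $\ln w$ as time and put

$$
\zeta=z/w-x^{e-1},\qquad E_1=w^{\beta_1},\qquad E_2=bw^\beta.
$$

Near $\zeta=E_1=E_2=0$ this gives an analytic autonomous system that does not contain $b$:

$$
\dot x=O(E),\qquad \dot\zeta=-\zeta+O(E),\qquad \dot E_1=\beta_1E_1,\qquad \dot E_2=\beta E_2,\qquad \dot\mu=0.
$$

It has a manifold of equilibria parametrised by $(x,\mu)$. The transverse eigenvalues $-1,\beta_1,\beta$ are nonresonant at $\mu_0$ by Lemma 1(d).

Takens' theorem [10] states that, under this nonresonance condition, there are local coordinates of any prescribed finite smoothness with the following property. The centre variables evolve independently, and the other equations are linear with coefficients depending on the centre variables. We therefore obtain functions $\hat x$ and $\hat\zeta$ with derivatives $0$ and $-\hat\zeta$ along the flow. Normalise them to equal $x$ and $\zeta$ on $E=0$.

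Both $\hat x$ and $\hat h=w\hat\zeta$ are constant on orbits, and they are coordinates on a section $w=w_0$ with $w_0$ small. Let $R_b$ send $(\hat h,\hat x)$ to the end of the half turn. The orbit leaving the axis at $x$ has $(\hat h,\hat x)=(0,x)$.

On $0\le w\le N|h|$, with $N$ large, rescale $w$ and $z$ by $|h|$. Then (3) depends on $h$ and $b$ only through $\operatorname{sgn}h$ and the quantities $\epsilon_1=|h|^{\beta_1}$, $\epsilon_2=b|h|^\beta$. The dependence is analytic, by Section 2.1. Evaluating at $w=N|h|$ shows that $T_b=R_b\circ I_b$, where

$$
I_b(h,x)=\big(hA_\pm(x,\epsilon_1,\epsilon_2),\ Q_\pm(x,\epsilon_1,\epsilon_2)\big),\qquad A_\pm(x,0,0)=1,\quad Q_\pm(x,0,0)=x.
$$

Constancy of $\hat x$ gives $\partial\hat x/\partial E_2=-c^{\alpha-1}/\beta+O(\zeta)$ at $x=1$, $E=0$. Consequently

$$
\partial_{\epsilon_2}Q_\pm(1,0,0)=c^{\alpha-1}\Big[\int_0^Nw^{\alpha-1}|w\pm1|^pdw-\frac{N^\beta}{\beta}\Big]+O(N^{\beta-1}).
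$$

The left side does not depend on $N$, so it equals $c^{\alpha-1}C_\pm$.

The map $(x,\epsilon_1,\epsilon_2)\mapsto(Q_\pm,\epsilon_1A_\pm^{\beta_1},\epsilon_2A_\pm^\beta)$ is a local diffeomorphism. Hence $I_{-b}^{-1}$ and $K=I_b\circ I_{-b}^{-1}$ have the same form as $I_b$. The map $K$ reduces to the identity when $\epsilon_2=0$, which gives (8) and the value of $\Psi_\pm$.

Finally, $I_b$ preserves orientation. So does $T_b$, by continuation from $b=k=0$, where it equals $(h+S(0)x^s,x)$. Hence so does $R_b$. ∎

### 2.4. Rescaled return map

For small $\gamma>0$, let $D$ be the convex polygon

$$
H\le4,\qquad v-\gamma H\le2,\qquad H-v\le5,\qquad v\ge-300,\qquad \gamma H\ge-600. \tag{9}
$$

We write $A\asymp B$ when $A/B$ lies between two positive constants.

**Lemma 3.** Let $b=-\delta$, with $\delta>0$ sufficiently small. There are $\gamma\asymp\delta$, affine coordinates $(H,v)$ with $H$ proportional to $h$, and a nonempty open set of exponents with the following properties. On $D$ we have $K(H,v)=(H+g,\ v-f)$, and on $K(D)$,

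$$
L(H,v)=\big((1-\gamma)H+v+\gamma,\ \ v+\gamma\big)+O_{C^1}(\delta^3). \tag{10}
$$

The quantities $g,g_H,g_v,f_v$ and $g_vf_H$ are $O(\delta^3)$. For $\pm H>0$,

$$
f=F_\pm|H|^\beta(1+O(\delta^2)),\qquad f_H=\pm\beta F_\pm|H|^{\beta-1}(1+O(\delta^2)), \tag{11}
$$

where $F_+=100$ and $F_-\asymp\delta^2$.

*Proof.* Set $\sigma=\delta^2$. By Lemma 1(a), we can choose $(p,e)$ so that $(P(b)-P(-b))/b=0$. Then $L$ fixes $(0,1)$. Let $(a_{ij})=DL(0,1)$. Since $L$ is the identity at $b=0$, we have $L-\mathrm{id}=O_{C^2}(\delta)$.

By (4) and $P(b)=P(-b)$,

$$
\partial_xR_b(0,1)-\partial_xR_{-b}(0,1)=\kappa b\big(P'(b)+P'(-b)\big)=\tfrac23\kappa b^3P'''(0)+O(b^5).
$$

Thus $a_{22}=1+O(\delta^3)$. The map $R_0$ takes $h=0$ to a level curve of $q$ and preserves orientation, so $\partial_h(q\circ R_0)>0$. Since $\kappa b^3>0$, Lemma 1(b) gives $a_{12}\asymp\delta^3$.

By (8), $\det DK\to1$ as $h\to0$. Liouville's formula and (5) therefore give

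$$
\det(a_{ij})=1-2\eta\Theta\delta+o(\delta).
$$

By Lemma 1(c), $\gamma:=1-a_{11}\asymp\delta$.

Define $\rho$ by $a_{12}\,\delta\,\Psi_+(1,0,0)\,\rho^{\beta-1}=100$, so that $\rho=O(\delta^8)$. Put

$$
H=h/\rho,\qquad v=a_{12}(x-1)/\rho.
$$

By Lemma 1(a), a further change of $(p,e)$ of size $O(\delta^5)$ makes $L$ send $(H,v)=(0,0)$ to $(\gamma,\gamma)$. This changes $DL$, in the original coordinates, by $O(\delta^6)$.

On $D$ we have $h=O(\delta^7)$ and $x-1=O(\delta^5)$. Hence $b|h|^\beta=O(\delta^{9/2})$ and $|h|^{\beta_1}=O(\delta^{10})$. By (7), $C_-/C_+\asymp\delta^2$. Substitution in (8) gives the assertions on $f$ and $g$.

The same bounds on $h$ and $x$ hold on $K(D)$, so $DL$ varies there by $O(\delta^6)$. In the new coordinates,

$$
DL=\begin{pmatrix}1-\gamma+O(\delta^6)&1+O(\delta^3)\\O(\delta^4)&1+O(\delta^3)\end{pmatrix}.
$$

This gives (10). For fixed $\delta$, all these estimates persist under sufficiently small changes of the six exponents. ∎

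### 2.5. Trapping region and expansion

Let $F=L\circ K$, which is continuous and injective on $D$. Call a tangent vector *admissible* if its slope $r=dv/dH$ lies in $[r_0,2]$, where $r_0=\gamma-\delta^{3/2}$.

**Lemma 4.** For small $\delta$, $F(D)\subset\operatorname{int}D$ and $\det DF=1-\gamma+O(\delta^3)$ off $H=0$. Along orbits that avoid $H=0$, admissible vectors stay admissible. They grow in $j$ steps by a factor at least $\Lambda^j/C$, where $\Lambda>1$ and $C$ depend on $\delta$.

*Proof.* The determinant follows from Lemma 3. The image $(H_1,v_1)$ of $(H,v)$ satisfies

$$
v_1=v+\gamma-f+O(\delta^3),\qquad H_1=(1-\gamma)H+v_1+O(\delta^3),\qquad f\ge0.
$$

We check the five inequalities (9) in order.

1. $H_1\le H+2.1-f<4$, since $f\ge99$ when $H\ge1$.
2. $v_1-\gamma H_1\le(1-\gamma)(2+\gamma)+O(\delta^3)<2$.
3. $H_1-v_1\le4+O(\delta^3)<5$.
4. If $H\le0$, then $f=O(\delta^{2-\beta})$, so $v_1\ge v+\gamma/2$. If $H>0$, then $v\ge-5$ and $f<210$. In both cases $v_1>-300$.
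5. $\gamma H_1\ge-600(1-\gamma)-300\gamma-O(\delta^4)>-600$.

Item 4 also shows that an orbit spends at most $O(1/\delta)$ consecutive steps in $H\le0$.

The map $K$ changes an admissible slope into a slope $\tilde r$. By (11), $\tilde r\ge r_0-O(\delta^3)$ if $H<0$, and $\tilde r\le-21$ if $H>0$. The factor $J=dH_1/dH$ and the new slope are

$$
J=(1-\gamma+\tilde r)(1+O(\delta^3)),\qquad r_1=\frac{\tilde r}{1-\gamma+\tilde r}+O(\delta^3).
$$

For $H>0$, this gives $|J|\ge19$ and $0.9<r_1<1.1$. For $H<0$, it gives $J\ge1-2\delta^{3/2}$ and

$$
2>r_1\ge\frac{r_0}{1-\delta^{3/2}}-O(\delta^3)>r_0.
$$

A whole run in $H<0$ therefore shrinks $|dH|$ by a factor no worse than $1/2$, and the following step multiplies it by at least $19$. The runs have bounded length, so growth is exponential. ∎

The polynomial flow is slow near the axis, so we also need to control visits near $H=0$. The next lemma is proved in the Appendix.

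**Lemma 5.** Let $\mathfrak m_0$ be normalised length on a segment of slope $1$ in $D$. There is $C$ such that, for all $j\ge0$ and $d>0$:

- (a) $F^j_*\mathfrak m_0\{|H|<d\}\le Cd$.
- (b) $F^j_*\mathfrak m_0$ is a mixture of measures uniform in $H$ on arcs whose first $j$ preimages are admissible graphs. Arcs of length less than $d$ have total mass at most $Cd$.

### 2.6. Conversion to polynomial expressions

For every large $n$, the open set of Lemma 3 contains exponents of the form

$$
1+k=\frac{2m_1+1}{2n+1},\quad \eta=\frac{m_2}{n},\quad a=\frac{2m_3+1}{2n},\quad 1+p=\frac{2m_4+1}{2n+1},\quad e=\frac{2m_5+1}{2n},\quad c=\frac{m_6}{n}.
$$

Substitute

$$
x=\operatorname{sgn}(X)X^{2n},\quad y=\operatorname{sgn}(Y)Y^{2n},\quad z=Z^{2n+1},\quad d\tau=|XY|^{2n-1}Z^{2n}\,dt.
$$

System (2) becomes

$$
\begin{aligned}
2n\dot X&=-Y^{2n-1}Z^{2m_1}+bX^{2m_2}Y^{2m_3}Z^{2m_4},\\
2n\dot Y&=X^{2n-1}Z^{2n},\\
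(2n+1)\dot Z&=X^{2m_5}Y^{2m_6-1}.
\end{aligned}
$$

Changing the signs of $X,Y,Z$ changes only the sign of $b$. Positive scalings of $X,Y,Z,t$ act linearly on the logarithms of the four coefficient moduli. This action has trivial kernel because $\kappa\ne0$. We can therefore make all four moduli equal to $1$, which gives (1).

Thus $F$ is a return map of (1), in smooth coordinates on a compact transverse section. Points with $H=0$ converge to equilibria on the $X$-axis, and all other points of $D$ return.

Put $d_1=1/(2nc)$ and $d_2=1/(2n+1)$. The time spent near the axis is comparable to $\int w^{d_1-1}|z|^{d_2-1}dw$, where $dz/dw\asymp1$. The rest of the turn takes bounded time. Rescaling $w$ by $|h|$ shows that the return time $t_*$ satisfies

$$
C^{-1}\le t_*\le C|H|^{-\omega},\qquad \omega=1-d_1-d_2\in(0,1). \tag{12}
$$

## 3. Results

For a flow $\varphi^t$, the LLE at a point $\xi$ is $\limsup_{t\to\infty}t^{-1}\ln\|D\varphi^t(\xi)\|$. An invariant probability measure is *physical* if it gives the time averages of all continuous functions for a set of initial conditions of positive volume. It is an *SRB measure* if it is absolutely continuous along unstable manifolds.

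By a *chaotic attractor* we mean the compact support, other than a periodic orbit, of an ergodic physical measure with Lyapunov exponents $\chi^+>0>\chi^-$ and $0$.

### 3.1. Lorenz-XYZ family with four terms

**Theorem 1.** There are infinitely many choices of $n,m_1,\dots,m_6$ for which (1) has a nonempty, bounded, open, forward invariant set $\Omega$ with the following properties.

- (i) The LLE is positive at Lebesgue almost every point of $\Omega$.
- (ii) The closure of $\Omega$ contains a chaotic attractor. Its physical measure is an SRB measure, and $\chi^++\chi^-<0$.
- (iii) No two of the sets $\Omega$ are related by a $C^1$ diffeomorphism taking orbits to orbits.

*Proof.* Take any system from Section 2.6, and let $\Omega=\bigcup_{t>0}\varphi^t(\operatorname{int}D)$. This set is open and forward invariant. It is bounded by Lemma 4.

(i) By Lemma 5(a), $\mathfrak m_0$-almost every point never lands on $H=0$. Together with (12), the same bound gives

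$$
\sup_j\int t_*\circ F^j\,d\mathfrak m_0<\infty.
$$

Let $t_j$ be the time of the $j$-th return. Fatou's lemma gives $\liminf t_j/j<\infty$ almost everywhere. Since the section is compact and transverse, Lemma 4 gives $\|D\varphi^{t_j}\|\ge\Lambda^j/C$. The LLE is therefore positive almost everywhere on each segment of slope $1$. Fubini's theorem proves (i).

(ii) Let $\mathfrak m$ be a weak limit of the averages $N^{-1}\sum_{j<N}F^j_*\mathfrak m_0$. It is invariant because $F$ is continuous, and $\mathfrak m\{|H|<d\}\le Cd$.

By (8), the first two derivatives of $F$ and $F^{-1}$ are bounded by negative powers of the distance to their singular curves. These bounds and the measure estimate are the hypotheses of Pesin theory for maps with singularities [11, Parts I–II]. That theory provides stable and unstable manifolds almost everywhere, with absolutely continuous holonomy. By Lemma 4, one exponent of $F$ is positive and the sum of the two is negative.

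By Lemma 5(b) and the Arzelà–Ascoli theorem, $\mathfrak m$ is a mixture of absolutely continuous measures on nondegenerate Lipschitz arcs. The $j$-th preimage of each arc has diameter at most $C\Lambda^{-j}$. These arcs therefore lie in unstable manifolds, so $\mathfrak m$ and almost all its ergodic components are SRB measures.

Choose such a component $\mathfrak m'$ for which $|H|^{-\omega}$ is integrable. By absolute continuity, the stable manifolds of its typical points cover positive area. By (12), its suspension is an ergodic probability measure for (1). The nonzero exponents of the suspension are those of $\mathfrak m'$ divided by $\int t_*\,d\mathfrak m'$.

It remains to check time averages for the flow. Along a typical orbit, $|H_j|$ decreases at most subexponentially. For another orbit in its stable manifold we thus have $H'_j/H_j\to1$. The integral of a continuous observable over one turn is continuous off $H=0$ and bounded by $C|H|^{-\omega}$. Truncating near $H=0$ shows that its Birkhoff averages have the same limit on both orbits. This also applies to $t_*$, so the suspension is physical.

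(iii) Let $\mathcal J$ be the supremum, over periodic orbits in $\Omega$, of the product of their two nontrivial multipliers. By Brouwer's theorem $F$ has a fixed point. It lies in $H>0$, because $v$ increases when $H\le0$, so it gives a periodic orbit of the flow. Lemma 4 now gives

$$
\mathcal J=1-\gamma+O(\delta^3)<1.
$$

A $C^1$ equivalence that preserves the direction of time preserves $\mathcal J$. One that reverses time is impossible, since it would invert the multipliers. As $\delta\to0$, $\mathcal J$ tends to $1$ and so takes infinitely many values. ∎

### 3.2. Systems with three terms

**Theorem 2.** A polynomial system in $\mathbb R^3$ with at most three terms has no chaotic attractor. Its topological entropy is zero on every compact invariant set.

*Proof.* Let $V$ be the vector field. Give the variables $x_i$ weights $w_i$, and give a term in the $i$-th equation its weighted degree minus $w_i$. Equality of these numbers imposes at most two linear conditions. Hence some $w\ne0$ gives all terms a common weight $d$.

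The corresponding scalings $G_\lambda$ satisfy $\varphi^t\circ G_\lambda=G_\lambda\circ\varphi^{\lambda^dt}$. With $W=(w_1x_1,w_2x_2,w_3x_3)$, differentiation at $\lambda=1$ gives

$$
D\varphi^t(\xi)W(\xi)=W(\varphi^t\xi)+d\,t\,V(\varphi^t\xi). \tag{13}
$$

Consider a compactly supported ergodic measure that is not carried by an equilibrium or a periodic orbit. Let $\xi$ be a typical point. It is recurrent, and $V(\xi)\ne0$.

Suppose $W(\xi)=\lambda V(\xi)$. Then (13) gives $W(\varphi^t\xi)=(\lambda-d\,t)V(\varphi^t\xi)$, and recurrence forces $d=0$. If $\lambda\ne0$, each coordinate is an exponential function of $t$, so boundedness makes $\xi$ an equilibrium. If $\lambda=0$, the orbit lies in a coordinate plane and is periodic by the Poincaré–Bendixson theorem. Both cases are excluded.

Thus $V(\xi)$ and $W(\xi)$ are independent. Both grow at most linearly under $D\varphi^t$, in both directions of time. At least two Lyapunov exponents therefore vanish, which rules out a chaotic attractor.

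Ruelle's inequality [12] bounds entropy by the sum of the positive exponents. Applied to the flow and its inverse, it shows that every compactly supported ergodic measure has zero entropy. The variational principle completes the proof. ∎

## 4. Discussions

Table 1 compares these results with earlier work.

Table 1: Number of terms in three-dimensional polynomial flows

| Source | Terms | Degree | Conclusion | Evidence |
|---|---|---|---|---|
| Pan and Das [9] | 5 or more | 2 or 3 | Over 150 systems with positive LLE | Numerical |
| Sprott [2], [3]; Malasoma [4] | 5 | 2 or 3 | Chaotic attractors | Numerical |
| Zhang and Heidel [7] | 4 | 2 | No dissipative chaos | Proof |
| Theorem 1 | 4 | High | Infinitely many systems with chaotic attractors | Proof |
| Theorem 2 | 3 or fewer | Any | No chaos | Proof |

Pan and Das point out that many proposed attractors have turned out to be known ones in other variables. Theorem 1(iii) excludes such repetition within the present family, even when nonlinear changes of variables and time are allowed.

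Several tools used here are established. Return maps with a square-root singularity were introduced by Nordmark for grazing impacts [13]. Trapping polygons and invariant cones go back to Misiurewicz's treatment of the Lozi map [14]. The variation estimate follows Lasota and Yorke [15], and the construction of the measure follows Young [16] and Pesin [17]. The new step is to produce such a map from four monomials, by closing a grazing orbit with the required signs of twist, cusp and dissipation.

Theorem 1 is an existence result. It gives no numerical values for the integers in (1), and the degrees required by the proof are very large. The systems are thus minimal in their number of terms, but they are not suited to circuits or direct simulation. The least degree of a chaotic four-term system remains open. We have also not determined whether $\Omega$ carries more than one physical measure.

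## 5. Conclusions

The generalised Lorenz family contains infinitely many inequivalent chaotic systems with only four terms, and no polynomial system with fewer terms is chaotic. This lowers the previous record of five terms to the exact minimum. Future work may look for low-degree examples, for instance by an evolutionary search over the exponents in (1).

## Appendix

*Proof of Lemma 5.* Constants may depend on $\delta$. Cut the initial segment at $H=0$, apply $F$, and repeat. By Lemma 4, the resulting pieces are graphs over $H$ with admissible slopes.

For a point $\xi$ and an admissible slope $r$, let $r_1(\xi,r)$ be the new slope and put $G(\xi,r)=1/|J|$. Since both $F_\pm$ are positive, $|J|\asymp|H|^{\beta-1}$. Thus $G$ and $r_1$ extend continuously to $H=0$, where $G=0$. Differentiating (8), and using $\beta>1/2$, gives

$$
|\partial_rr_1|=|\det DF|\,G^2\le G^2,\qquad |\partial_rG|\le CG,\qquad |\nabla_\xi r_1|+|\nabla_\xi G|\le C|H|^{-\beta}.
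$$

Let $r$ be the slope along a piece, and let $H_j,r_j$ be the coordinate and slope after $j$ steps. Lemma 4 gives

$$
|dr_j|\le C\Lambda^{-j}|dr|+C\sum_{i<j}\Lambda^{i-j}|H_i|^{-\beta}|dH_i|.
$$

The function $|H|^{-\beta}$ is integrable, and the initial slope is constant. Hence the variation of the slope on every piece is at most some $C_0$.

Let $G_N$ be the product of $G$ over $N$ steps. Then $G_N\le C\Lambda^{-N}$ and

$$
|dG_N|\le C\Lambda^{-N}|dr|+C_N\sum_{j<N}|H_j|^{-\beta}|dH_j|.
$$

Fix $N$ so that $G_N\le1/10$ and $C\Lambda^{-N}C_0\le1/20$. On a piece, $H_j$ has at most $2^j$ monotone branches, and $F^j$ is uniformly continuous. There is therefore $d_0>0$ such that $G_N$ has variation at most $1/10$ over every $H$-interval of length $d_0$, on every piece.

Let $\psi\ge0$ be a density with respect to $dH$ on a piece. Extend it by zero, and write $\|\psi\|$ for its total variation. Since $G_N$ vanishes at the cuts, the densities after $N$ steps have variations summing to $\|\psi G_N\|$.

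Partition the line into intervals of length $d_0$. On each, the supremum of $\psi$ is at most its variation plus its mean. Hence

$$
\|\psi G_N\|\le\frac{\|\psi\|}{10}+\int\psi\,|dG_N|\le\frac{\|\psi\|}{5}+\frac1{10d_0}\int\psi\,dH.
$$

Sum over pieces and iterate. The total variation of the densities of $F^j_*\mathfrak m_0$ stays bounded when $N$ divides $j$. The remaining steps increase it by at most a fixed factor.

The sum of the suprema of the densities is therefore bounded, which proves (a). For (b), decompose each density into the intervals forming its superlevel sets. The number of intervals, integrated over the level, is $\|\psi\|/2$. Those of length less than $d$ thus carry mass at most $d\|\psi\|/2$. ∎
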